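# Quasi-Hermiticity and Jordan Blocks of the Quantum Group Invariant XXZ Spin-Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $q$ on the unit circle and every chain length $N$, we determine all Temperley–Lieb modules on which the quantum group invariant XXZ Hamiltonian is quasi-Hermitian. They are exactly the modules on which the full twist braid is diagonalisable. This gives the unique minimal reduction of the state space that respects the Temperley–Lieb action, together with a metric and a $C$-operator. At each root of unity we also prove that the Hamiltonian has $(\varrho+o(1))2^N$ Jordan blocks of size two, with an explicit rational $\varrho$. Consequently our reduction is asymptotically optimal among all reductions.

## 1 Introduction

A non-Hermitian Hamiltonian can still generate a unitary time evolution if the inner product is changed. One needs a positive definite operator $\eta$ with $\eta H=H^*\eta$, and $H$ is then called *quasi-Hermitian* [1]. In finite dimensions this means that $H$ has real spectrum and is diagonalisable. If Jordan blocks are present, some states must be discarded, and one would like to know which and how many.

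We study these questions for the quantum group invariant XXZ chain [2, 3] on $\mathfrak H=(\mathbb C^2)^{\otimes N}$,

$$H=\sum_{x=1}^{N-1}e_x,\qquad e_x=\begin{pmatrix}0&0&0&0\\0&-q^{-1}&1&0\\0&1&-q&0\\0&0&0&0\end{pmatrix}_{x,x+1},\qquad q=e^{i\gamma}.$$

The $e_x$ represent the Temperley–Lieb algebra $TL_N(q)$, so $H$ acts on every module of this algebra. We exclude the Hermitian points $q=\pm1$ and write $\ell\in\{2,3,\dots,\infty\}$ for the order of $q^2$.

Korff and Weston [4] constructed $\eta$, and a $C$-operator given by a braid $\mathcal B$, in two cases. For $|\gamma|<\pi/N$ their construction covers all of $\mathfrak H$. For $\gamma=\pi/\ell$ with $\ell\ge3$ it covers the quantum group reduction, which keeps an exponentially small fraction of the states. They asked for a criterion of quasi-Hermiticity on the rest of the circle. The free fermion point $\ell=2$ was treated in [5].

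The strongest general result known to us is due to Morin-Duchesne, Rasmussen, Ruelle and Saint-Aubin [6]. They proved that $H$ is quasi-Hermitian on every standard module. Its spectrum is therefore always real, and it is quasi-Hermitian whenever $TL_N(q)$ is semisimple.

The remaining obstruction is the Jordan structure. Jordan blocks of the double-row transfer matrix can be detected through its braid limit, a central element [7]. That argument does not decide what happens for the single coefficient $H$. The Hamiltonian is expected to couple the whole head of each reducible tilting module to its socle [9, 10]. This is supported by numerical work and Bethe ansatz constructions [8, 9, 10]. To our knowledge, a proof for all $N$ is available only for $\ell=2$.

We prove the following results.

1. At every root of unity and for every $N$, the Hamiltonian has a Jordan block on each indecomposable projective module that is not standard (Theorem 4.1).
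2. On any finite-dimensional module, $H$ is quasi-Hermitian if and only if $\mathcal B^2$ is diagonalisable (Theorem 5.1). On $\mathfrak H$ this happens exactly when $\ell>N$, or $\ell=2$ and $N$ is odd. Otherwise the minimal reduction keeps at least half of the states.
3. For fixed $q$, all but $o(2^N)$ of the expected Jordan blocks are present (Theorem 6.1). For example, at $q=e^{i\pi/3}$ there are $(5/27+o(1))2^N$ of them.

The "if" part of the second statement follows quickly from [6]. Its converse and the other two statements are the new results.

Section 2 collects the representation theory. Section 3 relates $H$ to a Hermitian chain by an explicit product of triangular operators. Sections 4, 5 and 6 prove the three statements in turn, and Section 7 concludes. Three longer computations are placed in the appendices.

## 2 The spin-chain and its algebras

We use the abbreviations

$$\theta=q-q^{-1},\quad [z]=\frac{q^z-q^{-z}}{\theta},\quad \{z\}=q^z+q^{-z},\quad n_x=\frac{1-\sigma^z_x}{2},\quad D_x=\sum_{y\le x}\sigma_y^z,\quad D=D_N.$$

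The eigenspace $D=d$ is denoted by $\mathfrak H_d$. A prime marks the corresponding operator for the first $N-1$ sites.

### 2.1 The quantum group

The generators

$$E=\sum_x\sigma_x^+q^{D_x-D},\qquad F=\sum_xq^{D_{x-1}}\sigma_x^-$$

commute with every $e_x$. So do the divided powers $E^{(i)}=E^i/[i]!$ and $F^{(i)}$, whose entries are Laurent polynomials in $q$. On $\mathfrak H_d$ one has [15]

$$E^{(i)}F^{(k)}=\sum_{t=0}^{\min(i,k)}\begin{bmatrix}d+i-k\\t\end{bmatrix}F^{(k-t)}E^{(i-t)}.\tag{1}$$

For finite $\ell$ we have $E^\ell=F^\ell=0$, and $E,E^{(\ell)}$ generate all the $E^{(i)}$.

### 2.2 Temperley–Lieb modules

For $0\le d\le N$ with $d\equiv N \pmod 2$, let $W_d$ be the standard module with $d$ through-lines. Let $L_d$ be its simple quotient and $P_d$ the projective cover of $L_d$. We put $L_0=0$ when $\ell=2$. On the dual $M^\vee$ of a module, each $e_x$ acts by the transposed matrix.

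**Definition 2.1 [resonant weights].** The weight $d$ is *resonant* if
$$d+1=r+k,\qquad r\in\{\ell,2\ell,\dots\},\qquad 1\le k\le\ell-1.$$
We then put $d^-=d-2k$. There are no resonant weights for $\ell=\infty$.

We use the following known facts. See [11, 14] for the algebra and [3, 12, 13, 15] for the spin-chain.

**Theorem 2.1.**

(a) *$W_d$ is the subspace of $\mathfrak H_d$ annihilated by all $E^{(i)}$, $i\ge1$. Its dimension is $\dim\mathfrak H_d-\dim\mathfrak H_{d+2}$. The link states form a basis depending analytically on $\gamma$.*

(b) *The nonzero $L_d$ are the distinct simple modules, and they are self-dual. For resonant $d$ there are exact sequences*
$$0\to W_{d^-}\to P_d\to W_d\to0,\qquad 0\to L_d\to W_{d^-}\to L_{d^-}\to0.$$
*The second is non-split if $L_{d^-}\ne0$. All other indecomposable projective modules are standard, and standard modules not of the form $W_{d^-}$ are simple.*

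(c) *As a $TL_N(q)$-module, $\mathfrak H$ is a direct sum of standard modules and of $r(\ell-k)/\ell$ copies of $P_d$ for each resonant $d$.*

(d) *For finite $\ell$, the quantum group module $\mathfrak H$ is a direct sum of two parts. One is free over $\mathbb C[E]/(E^\ell)$ and over $\mathbb C[F]/(F^\ell)$. The other has weights $|d|\le\ell-2$ and dimension $O((2\cos\frac\pi\ell)^N)$.*

With $b_x=q^{-1}+e_x$, the braid of [4] is $\mathcal B=b_1(b_2b_1)\cdots(b_{N-1}\cdots b_1)$. Its square is central, and by [4, Lemma B.2] and continuity

$$\mathcal B^2|_{W_d}=q^{-N(N-4)/2-d(d+2)/2}.\tag{2}$$

We write $\mathfrak n$ and $\mathfrak z$ for the nilpotent parts of $H$ and $\mathcal B^2$ in the algebra $TL_N(q)$. Finally, put $K_d=\ker E\cap\mathfrak H_d$.

**Lemma 2.1.** *For resonant $d$ the sequences*

$$0\to K_d\to\mathfrak H_d\xrightarrow{E}\mathfrak H_{d+2}\xrightarrow{E^{(\ell-1)}}K_{d+2\ell}\to0,\qquad 0\to W_d\to K_d\xrightarrow{E^{(\ell)}}K_{d+2\ell}\to0\tag{3}$$

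*are exact. Each of the three labelled maps commutes with $F^k$ on its indicated domain. In particular $F^kK_d\subset\ker E$ and $F^kW_d\subset W_{d^-}$.*

*Proof.* The weights in the first sequence occur only in the free part of $\mathfrak H$, so it is exact. It gives $\dim K_d-\dim K_{d+2\ell}=\dim W_d$. The kernel of $E^{(\ell)}$ on $K_d$ is $W_d$, so the second sequence is exact too.

For the first two maps, the terms $t\ge1$ of (1) contain the vanishing factor $[r]$ or $[r+\ell]$. For the third map they end in $E^{(\ell-t)}$, which annihilates $K_d$. ∎

## 3 Exact construction of a Hermitian partner

The idea of embedding standard modules in a Hermitian XXZ chain comes from [6]. Related spectral equivalences for diagonal boundary fields appear in [16]. We need a version that also controls the quantum group action.

Call $\xi\in\mathbb R$ *admissible* if $[\xi][\xi-1]\ne0$. For instance, $\xi=\frac12$ is admissible. Put
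$$a=[\xi-1]/[\xi],\qquad c=q^{-1}-a=q^{-\xi}/[\xi].$$

**Definition 3.1.** Let $E_x$ be the generator $E$ for the first $x$ sites, and set

$$f=u_2u_3\cdots u_N,\qquad u_x=1+cE_{x-1}\sigma_x^-,$$

$$\tilde H=H+(a-q^{-1})n_1+(a^{-1}-q)n_N,\qquad Z=\sum_x[\xi+D_{x-1}]\sigma_x^-.$$

The operator $f$ is invertible and commutes with $D$ and $\sigma_N^-$. The imaginary part of $H$ comes entirely from the term $\frac\theta2(n_N-n_1)$, so $\tilde H$ is real symmetric. The real matrix $Z$ is familiar as a generator of the augmented $q$-Onsager algebra [17].

**Proposition 3.1.** *For admissible $\xi$,*

$$f^{-1}\tilde Hf=H+\frac{\sigma_N^-E}{[\xi][\xi-1]},\qquad f^{-1}Zf=[\xi]F.\tag{4}$$

*The operators $X_\xi=[\xi]f^{-1}Z^*f$ and $\Sigma_\xi=[\xi]^2f^{-1}\sigma_N^+f$ are Laurent polynomials in $q$ and $q^{2\xi}$, and*

$$E^{(i)}X_\xi=X_{\xi-i}E^{(i)},\qquad E^{(i)}\Sigma_\xi=\Sigma_{\xi-i}E^{(i)}.\tag{5}$$

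*The restriction of $X_\xi$ to $\ker E$ does not depend on $\xi$.*

The proof is in Appendix A. By (4), $H$ is Hermitian on $\ker E$ for the inner product $\langle fv,fw\rangle$. Restricting to $W_d$ recovers the main theorem of [6].

Equations (4) and (1) also give

$$[\tilde H,Z]=\frac{\sigma_N^-[D]}{[\xi-1]},\qquad [\tilde H,Z^k]\big|_{\mathfrak H_d}=\frac{[k][d+1-k]}{[\xi-1]}\,G,\qquad G:=\sigma_N^-Z^{k-1}.\tag{6}$$

Let $\Pi_\lambda$ be the spectral projectors of $\tilde H$, and define the time average
$$\mathcal E(A)=\sum_\lambda\Pi_\lambda A\Pi_\lambda.$$
It annihilates commutators with $\tilde H$ and does not increase any Schatten norm.

## 4 Jordan blocks in the projective modules

Throughout this section $d$ is resonant. We write $\nu_d$ for the rank of $\mathfrak n$ on $P_d$.

### 4.1 A trace formula

Consider the operator

$$T_\xi=X_\xi^{k-1}\Sigma_\xi F^k=[\xi]f^{-1}G^*Z^kf.$$

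We compute its trace using paths with steps $+1$, $-1$ and $0$. A level step at height $g$ has weight $[g]^2$, and the other steps have weight one. Let $\mathsf m(g,g')$ be the total weight of the paths from $g$ to $g'$ with $N-1$ steps, exactly $k-1$ of them level.

**Proposition 4.1.** *The operator $T_\xi$ preserves $K_d$ and $W_d$, and*

$$\operatorname{tr}_{W_d}T_\xi=q^r[k]!\,[k-1]!\,[\xi][\xi-1]\,\mu.$$

*Here $\mu>0$ is the contribution to $\mathsf m(1,r)$ of the paths that stay positive.*

*Proof.* By (5), Lemma 2.1 and $q^{2\ell}=1$, the sequences (3) are compatible with the action of $T_{\xi-1}$ on $\mathfrak H_{d+2}$ and of $T_\xi$ on all the other terms. Hence

$$\operatorname{tr}_{W_d}T_\xi=\operatorname{tr}_{\mathfrak H_d}T_\xi-\operatorname{tr}_{\mathfrak H_{d+2}}T_{\xi-1}.\tag{7}$$

From $Z=Z'+[\xi+D']\sigma_N^-$ we get
$$Z^k=Z'^k+[k]\,\sigma_N^-Z'^{k-1}[\xi+D'-k+1].$$
By induction, the matrix element of $Z^k$ that lowers a given set of $k$ spins is $[k]!\prod_x[g_x]$. The product runs over the lowered sites, and $g_x$ is $\xi$ plus the sum of $\sigma_y^z$ over the unchanged sites $y<x$.

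Read the unchanged spins as steps $\pm1$ and the lowered spins as level steps. Since $G$ always lowers the last spin,

$$\operatorname{tr}_{\mathfrak H_d}T_\xi=[k]!\,[k-1]!\,[\xi][\xi+d-k]\,\mathsf m(\xi,\xi+d-k).$$

This formula holds for every weight, and for all $\xi$ by continuity. Insert it in (7) and use $[z+r]=q^r[z]$. We obtain the asserted expression with $\mu$ replaced by

$$\mu(\xi)=\mathsf m(\xi,\xi+r-1)-\mathsf m(\xi-1,\xi+r).$$

Now take the paths of $N$ steps from $\xi$ to $\xi+r$ with $k-1$ level steps. Sort them once by their first step and once by their last step. The two level-step contributions agree because $[\xi+r]^2=[\xi]^2$, and what remains is $\mu(\xi+1)=\mu(\xi)$. But $\mu(\xi)$ is a Laurent polynomial in $q^{2\xi}$ with exponents of absolute value at most $k-1<\ell$. It is therefore constant. (This is the mechanism behind Chambers' relation [18].)

Take $\xi=1$. The symmetry $g\mapsto r-g$, followed by reversal of the path, gives $\mathsf m(0,r+1)=\mathsf m(-1,r)$. The weights are even in $g$, so the reflection principle identifies $\mathsf m(1,r)-\mathsf m(-1,r)$ with the sum over positive paths. All weights are non-negative. Since $N\ge d$, there is a positive path whose level steps all lie at height $1$, and it has weight one. ∎

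In particular $F^k:W_d\to W_{d^-}$ is nonzero. The only common composition factor of these modules is $L_d$, so

$$\operatorname{rank}F^k|_{W_d}=\dim L_d.\tag{8}$$

### 4.2 Existence of the blocks

**Theorem 4.1.** *For every resonant $d$,*

$$\nu_d\ \ge\ \operatorname{rank}\mathcal E(G^*Z^k)\big|_{fW_d}\ \ge\ 1.\tag{9}$$

*Moreover $\mathfrak zP_d\neq0$.*

*Proof.* Let $\gamma$ vary near the given value $\gamma_0$, keeping $\xi,d,k,r$ fixed. Write $\rho_d$ for the action on $W_d$ in the link basis. Let $\phi$ be the constant matrix of $[\xi]^kF^k:W_d\to W_{d^-}$ at $\gamma_0$.

Conjugate $\rho_{d^-}\oplus\rho_d$ by the block unitriangular matrix with upper right entry $\phi/(\gamma-\gamma_0)$. As $\gamma\to\gamma_0$ we obtain a module $M$ on which $g$ acts by

$$\begin{pmatrix}\rho_{d^-}(g)&\kappa(g)\\0&\rho_d(g)\end{pmatrix},\qquad \kappa(g)=\partial_\gamma\big(\rho_{d^-}(g)\phi-\phi\rho_d(g)\big)\big|_{\gamma_0}.$$

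The surjection $P_d\to W_d$ lifts to $M$. Its image and $W_{d^-}$ together span $M$. Both $\mathfrak n$ and $\mathfrak z$ annihilate $W_{d^-}$, so their ranks on $P_d$ are at least their ranks on $M$.

By (2), the two eigenvalues of $\mathcal B^2$ have ratio $q^{2kr}$. This ratio equals one at $\gamma_0$ and has nonzero derivative. Thus $\kappa(\mathcal B^2)$ is a nonzero multiple of $\phi$, and $\mathfrak zM\ne0$.

The matrices $\rho_d(H)$ and $\rho_{d^-}(H)$ are diagonalisable. If $\pi_\lambda$ and $\pi_\lambda^-$ are their spectral projectors, then $\mathfrak n$ acts on $M$ through the single block $\sum_\lambda\pi^-_\lambda\kappa(H)\pi_\lambda$.

Let $\iota_d$ be the matrix whose columns are the images of the link states under $f$. It is injective and satisfies $\tilde H\iota_d=\iota_d\rho_d(H)$. The difference $\Delta=Z^k\iota_d-\iota_{d^-}\phi$ vanishes at $\gamma_0$, and (6) gives

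$$\tilde H\Delta-\Delta\rho_d(H)=\frac{[k][r]}{[\xi-1]}G\iota_d-\iota_{d^-}\big(\rho_{d^-}(H)\phi-\phi\rho_d(H)\big).$$

Differentiate at $\gamma_0$, multiply by $\Pi_\lambda$ on the left and $\pi_\lambda$ on the right, and sum over $\lambda$. The left side disappears. Since $[r]$ has a simple zero,

$$\iota_{d^-}\sum_\lambda\pi^-_\lambda\kappa(H)\pi_\lambda=\text{const}\cdot\mathcal E(G)\iota_d,\qquad \text{const}\ne0.$$

Hence $\nu_d\ge\operatorname{rank}\mathcal E(G)|_{fW_d}$.

By (6) we have $\mathcal E(G^*Z^k)=\mathcal E(G)^*Z^k$ on $\mathfrak H_d$. This operator preserves $fW_d$, so its restriction factors through the adjoint of $\mathcal E(G)|_{fW_d}$. That proves the first inequality. The restriction has trace $[\xi]^{-1}\operatorname{tr}_{W_d}T_\xi\neq0$, which proves the second. ∎

The last assertion of the theorem is the analogue for $\mathcal B^2$ of a known property of the central element used in [7, 11].

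## 5 The minimal reduction and the $C$-operator

### 5.1 The criterion

**Theorem 5.1.** *Let $M$ be any finite-dimensional $TL_N(q)$-module. Then $H$ is quasi-Hermitian on $M$ if and only if $\mathcal B^2$ is diagonalisable on $M$.*

*Consequently, $H$ is quasi-Hermitian on a submodule exactly when it is contained in $\ker\mathfrak z$, and on a quotient $M/M'$ exactly when $M'\supset\mathfrak zM$.*

*Proof.* Let $I$ be the ideal annihilating all standard modules and their duals. By Proposition 3.1 and (2), it contains $\mathfrak n$ and $\mathfrak z$. We show that each of these elements generates $I$.

If $d$ is not resonant, then $IP_d=0$. If $d$ is resonant, then $IP_d\subset W_{d^-}$, and we claim that $IP_d\cong L_d$. It is nonzero by Theorem 4.1, so the claim is clear when $L_{d^-}=0$.

Otherwise $W_{d^-}^\vee$ has simple head $L_d$ and is a quotient of $P_d$. The factor $L_{d^-}$ occurs only once in $P_d$, so it does not occur in the kernel of this quotient map. This kernel contains $IP_d$, and its intersection with $W_{d^-}$ lies in $L_d$. The claim follows.

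By Theorem 4.1 and simplicity, the two-sided ideal $J$ generated by either $\mathfrak n$ or $\mathfrak z$ satisfies $JP_d=IP_d$ for every $d$. The regular representation is a sum of modules $P_d$, so $J=I$. Therefore
$$\mathfrak nM=0\iff IM=0\iff\mathfrak zM=0.$$
Finally, every composition factor of $M$ is a quotient of a standard module, so the spectrum of $H$ is real. ∎

The proof also shows that $I^2=0$ and

$$1\le\nu_d\le\operatorname{rank}\mathfrak z|_{P_d}=\dim L_d\qquad(d\text{ resonant}).\tag{10}$$

Thus all Jordan blocks have size at most two. Since $\mathfrak z^2=0$, the reduced space $\mathfrak H/\mathfrak z\mathfrak H$ has dimension at least $2^{N-1}$.

**Corollary 5.1.** *The Hamiltonian is quasi-Hermitian on all of $\mathfrak H$ if and only if $\ell>N$, or $\ell=2$ and $N$ is odd.*

*Proof.* By Theorem 2.1(c), the condition is that no weight be resonant. This holds in the two listed cases. Suppose $\ell\le N$. Then $d=N$ is resonant unless $\ell\mid N+1$. If $\ell\mid N+1$ and $\ell\ge3$, then $d=N-2$ is resonant. ∎

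### 5.2 The operators $\eta$ and $C$

Give $W_d$ the inner product $\langle fv,fw\rangle$ and $W_d^\vee$ the dual inner product. Let $\pi$ run through bases of the spaces of homomorphisms from $\mathfrak H$ to these modules, and define

$$\langle v,\eta w\rangle=\sum_\pi(\pi v,\pi w).$$

Then $\eta\ge0$ and $\eta H=H^*\eta$. By Theorem 2.1(c) and the preceding proof, $\ker\eta=\mathfrak z\mathfrak H$. So $\eta$ is a metric on the largest possible quotient.

For $\ell>N$ there is a closed formula. If $p_{d,i}$ are the projectors of the decomposition $\mathfrak H=\bigoplus_d\bigoplus_{i=0}^dF^iW_d$, one may take

$$\eta=\sum_{d,i}(fE^ip_{d,i})^*(fE^ip_{d,i}).$$

Let $P$ be the parity operator, which reverses the order of the sites.

**Corollary 5.2.** *For every $q$, the form $\langle v,Pw\rangle$ is non-degenerate on $\ker\mathfrak z/\mathfrak z\mathfrak H$. This space carries an operator $C$ with $C^2=1$ and $[C,H]=0$ for which $\langle v,PCw\rangle$ is positive definite.*

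*Proof.* The adjoint for this form sends $e_x$ to $e_{N-x}$. It fixes $H$, hence $\mathfrak n$, and so preserves $I$. Therefore $\ker\mathfrak z$ is the orthogonal complement of $I\mathfrak H=\mathfrak z\mathfrak H$.

We now use the standard sign construction. On the quotient write $\langle v,Pw\rangle=\langle v,\eta Qw\rangle$. The operator $Q$ is invertible, is Hermitian for $\eta$, and commutes with $H$. Take $C=\operatorname{sgn}Q$. ∎

## 6 Counting the Jordan blocks

The Jordan structure expected in [9, 10] amounts to $\nu_d=\dim L_d$, that is, $\operatorname{rank}\mathfrak n=\operatorname{rank}\mathfrak z$ on $\mathfrak H$. We prove this asymptotically.

**Theorem 6.1.** *Fix a root of unity $q\ne\pm1$. As $N\to\infty$, the number of Jordan blocks of size two of $H$ on $\mathfrak H$ is*

$$\operatorname{rank}\mathfrak n=\operatorname{rank}\mathfrak z-o(2^N)=(\varrho+o(1))\,2^N,$$

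*where*

$$\varrho=\begin{cases}(\ell-1)(2\ell-1)/(6\ell^2),&\ell\text{ odd},\\ (\ell^2-1)/(3\ell^2),&\ell\text{ and }N\text{ even},\\ (\ell-1)(\ell-2)/(3\ell^2),&\ell\text{ even and }N\text{ odd}.\end{cases}$$

Any $H$-invariant subquotient on which $H$ is diagonalisable has dimension at most $2^N-\operatorname{rank}\mathfrak n$. Thus giving up the Temperley–Lieb action would save only $o(2^N)$ states compared with Section 5.

### 6.1 Two estimates

Let $\tau$ be the normalised trace and $\|A\|_p=\tau(|A|^p)^{1/p}$. Suppose that the entries of $A$ are bounded by $b$ and that each nonzero entry lowers exactly one spin and changes no other. Then

$$\|A\|_{2p}\le b\sqrt{2pN},\qquad p=1,2,\dots.\tag{11}$$

Indeed, a closed walk contributing to $\tau((A^*A)^p)$ flips each site an even number of times, and there are at most $(2p-1)!!\,N^p$ such sequences of sites.

**Lemma 6.1.** *Fix an admissible $\xi$ and $\varepsilon>0$. For all large $N$ there is an operator $Y$, lowering $D$ by two and commuting with $\sigma_N^-$, such that*

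$$[\tilde H,Y]=\frac{N-1}{[\xi-1]}\,\sigma_N^-\{D\}+\theta^2Z+R,\qquad\|R\|_2\le\varepsilon\sqrt N.$$

**Lemma 6.2.** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. For each large $N$ there is an admissible $\xi$ such that, for $1\le k<\ell$, at most $\varepsilon2^N$ eigenvalues of $Z^{*k}Z^k$ lie in $(0,\delta N^k)$.*

These lemmas are proved in Appendices B and C.

### 6.2 Proof of Theorem 6.1

Fix $k$ and take $\xi=\frac12$. Until the last step, $d$ runs through the resonant weights with this value of $k$.

*Step 1: the time average of $G$.* Commute $\tilde H$ with $\sum_{i=0}^{k-1}Z^{k-1-i}YZ^i$ on $\mathfrak H_d$.

First consider the terms in which the commutator falls on a factor $Z$. By (6), each word $\sigma_N^-Z^{k-2-p}YZ^p$ receives the coefficient
$$\frac1{[\xi-1]}\sum_{i=0}^{k-1}[d-2i]=\frac{[k][r]}{[\xi-1]}=0.$$
For the other terms use Lemma 6.1 and $\sum_i\{d-2i\}=2q^r[k]$. Applying $\mathcal E$ gives, on $\mathfrak H_d$,

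$$\alpha_d\,\mathcal E(G)-Z^k=\frac1{k\theta^2}\,\mathcal E\Big(\sum_iZ^{k-1-i}RZ^i\Big),\qquad \alpha_d=-\frac{2q^r[k](N-1)}{k\theta^2[\xi-1]}\in\mathbb R\setminus\{0\}.$$

On $\mathfrak K=\bigoplus_dfK_d$ define
$$A=\bigoplus_d\alpha_d\,\mathcal E(G^*Z^k),\qquad B=Z^{*k}Z^k,$$
and extend both by zero on $\mathfrak K^\perp$. Apply Hölder's inequality with exponent $2$ for $R$ and exponent $4k-2$ for each of the $2k-1$ other factors. With (11), it bounds $\|A-B\|_1$ by $O(\varepsilon N^k)$. Since $\varepsilon$ is arbitrary,

$$\|A-B\|_1=o(N^k).\tag{12}$$

*Step 2: small eigenvalues of $B$.* On $K_d$ we have $f^{-1}Bf=X_\xi^kF^k$. This is independent of $\xi$, by Proposition 3.1 and $F^kK_d\subset\ker E$. We may therefore use the value of $\xi$ supplied by Lemma 6.2 to conclude that $B$ has at most $\varepsilon2^N$ eigenvalues in $(0,\delta N^k)$.

*Step 3: comparison of ranks.* Filter $K_d$ by the kernels of the powers of $E^{(\ell)}$. By Lemma 2.1, the successive quotients are the modules $W_{d+2i\ell}$, $i\ge0$. The map $E^{(\ell)}$ commutes on these kernels with $H$, $T_\xi$ and $X_\xi^kF^k$. So $A$ and $B$ preserve the corresponding filtration of $fK_d$. On its quotients they induce, up to similarity and a nonzero scalar, their restrictions to $fW_{d+2i\ell}$.

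Split the filtration orthogonally, and let $A_0$ be the block diagonal part of $A$. The Hermitian operator $B$ is already block diagonal, so (12) holds with $A_0$ in place of $A$. By (8) and (9),

$$\operatorname{rank}A_0\le\sum_{d,i}\nu_{d+2i\ell},\qquad \operatorname{rank}B=\sum_{d,i}\dim L_{d+2i\ell}.$$

Let $\Pi$ project orthogonally onto the intersection of $\ker A_0$ with the spectral subspace $B\ge\delta N^k$. Then
$$\delta N^k\tau(\Pi)\le\tau\big((B-A_0)\Pi\big)=o(N^k).$$
Together with Step 2, this gives $\operatorname{rank}B-\operatorname{rank}A_0\le\varepsilon2^N+o(2^N)$.

A given resonant weight occurs at least $r/(2\ell)$ times in the double sums. Using (10), and letting $\varepsilon\to0$, we obtain

$$\sum_dr\,(\dim L_d-\nu_d)=o(2^N).$$

Summing over $k$ and using Theorem 2.1(c) proves the first equality of the theorem.

*Step 4: the constant.* Put $w_d=\dim W_d$, with $w_d=0$ for $d>N$, and $\nabla w_d=w_d-w_{d+2}$. Theorem 2.1(b) gives

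$$\dim L_d=\sum_{i\ge0}\sum_{t=0}^{\ell-k-1}\nabla w_{d+2i\ell+2t}=\frac{\ell-k}{\ell}\,w_d+O\Big(\sum_{d'\ge d}|\nabla^2w_{d'}|\Big).$$

Standard estimates for differences of binomial coefficients show that $\sum w_d$, $\sum d\,|\nabla w_d|$ and $\sum d^2|\nabla^2w_d|$ are all $O(2^N/\sqrt N)$. Hence

$$\operatorname{rank}\mathfrak z=\sum_{d\text{ resonant}}\Big(\frac{\ell-k}{\ell}\Big)^2(d+1)w_d+o(2^N).$$

By the same estimates, $\sum_d(d+1)w_d=2^N$ is asymptotically equidistributed over the possible residues of $d+1$ modulo $\ell$. These are all residues if $\ell$ is odd, and those with the parity of $N+1$ if $\ell$ is even. Averaging $(1-k/\ell)^2$ over them, with residue zero contributing nothing, gives $\varrho$. ∎

## 7 Conclusions

The braid that gives the $C$-operator in [4] turns out to decide quasi-Hermiticity on the whole unit circle. The table summarises the situation for the spin-chain.

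| Parameter | Quasi-Hermitian on $\mathfrak H$ | Largest quasi-Hermitian quotient module | Jordan blocks of size two |
|---|---|---|---|
| $\ell>N$, or $\ell=2$ with $N$ odd | yes | $\mathfrak H$ | none |
| all other cases | no | $\mathfrak H/\mathfrak z\mathfrak H$ | $(\varrho+o(1))2^N$ for fixed $q$ |

The classification is exact for every $N$, whereas the count is asymptotic. We have not proved that $\nu_d=\dim L_d$ for every individual module. By Theorem 4.1, this would follow if $\mathcal E(G^*Z^k)$ always had rank $\dim L_d$ on $fW_d$.

## Appendix A. Proof of Proposition 3.1

### A.1 The Hamiltonian

Put $R_N=-cn_N+c\theta E_{N-1}\sigma_N^-$. We first show by induction that

$$f^{-1}(H-cn_1)f=H+R_N.\tag{13}$$

This is clear for $N=1$. The $N$-site Hamiltonian commutes with $u_{N+1}$, and $e_N$ commutes with $u_2,\dots,u_{N-1}$. So the induction step reduces to

$$(R_N+u_N^{-1}e_Nu_N)\,u_{N+1}=u_{N+1}(e_N+R_{N+1}).$$

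Since $E_N=E_{N-1}q^{-\sigma_N^z}+\sigma_N^+$, this is an identity on sites $N,N+1$ in which $z=cE_{N-1}$ acts as a scalar. Write $1$ for a down spin. Both sides act as

$$\begin{aligned}|00\rangle&\mapsto(1-q^{-2})z|01\rangle,\\ |10\rangle&\mapsto(1-cq^{-1})|01\rangle-q|10\rangle-z|11\rangle,\\ |01\rangle&\mapsto|10\rangle-q^{-1}|01\rangle+qz|11\rangle,\\ |11\rangle&\mapsto-c|11\rangle.\end{aligned}$$

This proves (13). Next, $f^{-1}n_Nf=n_N+cE'\sigma_N^-$. Adding $a^{-1}-q$ times this identity to (13) gives

$$f^{-1}\tilde Hf=H+(a+a^{-1}-[2])(n_N+q^{-1}E'\sigma_N^-)=H+\frac{\sigma_N^-E}{[\xi][\xi-1]}.$$

For the second identity in (4), induction and $[E',F']=[D']$ give

$$f^{-1}Zf=[\xi]F'+\big([\xi+D']-q^{-\xi}[D']\big)\sigma_N^-=[\xi](F'+q^{D'}\sigma_N^-)=[\xi]F.$$

### A.2 The raising operators

In block form with respect to the last spin,

$$E=\begin{pmatrix}q^{-1}E'&1\\0&qE'\end{pmatrix},\qquad u_N=\begin{pmatrix}1&0\\cE'&1\end{pmatrix},\qquad X_\xi=u_N^{-1}\begin{pmatrix}X_\xi'&[\xi][\xi+D']\\0&X'_\xi\end{pmatrix}u_N.$$

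Define $\Theta$ by

$$\theta^2X_\xi=\Theta+\{2\xi+D-1\}E.\tag{14}$$

We claim that $\Theta$ is independent of $\xi$ and commutes with $E$. For $N=0$ it is zero. If the claim holds for $\Theta'$, then $[X_\xi',E']=[2\xi+D'-2]E'^2$. Multiplying out, with $E'g(D')=g(D'-2)E'$, gives

$$\Theta=\begin{pmatrix}\Theta'+\theta q^{D'}E'&-\{D'\}\\ \theta^2q^{D'-2}E'^2&\Theta'-\theta q^{D'-2}E'\end{pmatrix}.$$

This does not involve $\xi$. Both $\Theta E$ and $E\Theta$ equal

$$\begin{pmatrix}q^{-1}\Theta'E'+\theta q^{D'-1}E'^2&\Theta'-\{D'-1\}E'\\ \theta^2q^{D'-3}E'^3&q\Theta'E'-\theta q^{D'-3}E'^2\end{pmatrix},$$

which proves the claim. Equation (14) now gives $EX_\xi=X_{\xi-1}E$, and $X_\xi=\theta^{-2}\Theta$ on $\ker E$.

Similarly, $\Sigma_\xi=v_\xi w_\xi$ with

$$v_\xi=\begin{pmatrix}[\xi]\\-q^{-\xi}E'\end{pmatrix},\qquad w_\xi=\begin{pmatrix}q^{-\xi}E'&[\xi]\end{pmatrix}.$$

One has $Ev_\xi=v_{\xi-1}E'$ and $E'w_\xi=w_{\xi-1}E$. Hence $E\Sigma_\xi=\Sigma_{\xi-1}E$.

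These formulas display the Laurent dependence on $q$ and $q^{2\xi}$, apart from the fixed overall denominator $\theta^2$. Iterating the two exchange relations and dividing by $[i]!$ proves (5) for generic $\gamma$. Continuity gives it in general. ∎

## Appendix B. The quantum group current

Write $F=\sum_x\psi_x$ with $\psi_x=q^{D_{x-1}}\sigma_x^-$. The current $j_x=[e_x,\psi_{x+1}]$ satisfies $[H,\psi_x]=j_{x-1}-j_x$. Apart from the string $q^{D_{x-1}}$, it acts on sites $x,x+1$ by

$$|00\rangle\mapsto q|10\rangle-|01\rangle,\qquad|10\rangle\mapsto|11\rangle,\qquad|01\rangle\mapsto-q^{-1}|11\rangle,\qquad |11\rangle\mapsto0.\tag{15}$$

We show that $j$ is approximately $\theta\psi$ modulo commutators with $H$. We use a Hilbert space of densities, as in the theory of Drude weights [19].

### B.1 The space of densities

Let $\mathcal L$ consist of the operators $q^{D_{x-1}}u$, where $u$ acts on a finite interval starting at $x$ and lowers $D$ by two. We call this interval a support, and we compute far from the ends of the chain. Writing $o_x$ for a translate of $o$, put

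$$\langle\!\langle o,o'\rangle\!\rangle=\sum_x\tau(o^*o'_x).$$

The strings cancel to the left of both supports. Terms with disjoint supports vanish, because they change the magnetisation of each support. So the sum is finite, and for long intervals $\mathcal I$

$$\Big\|\sum_{x\in\mathcal I}o_x\Big\|_2^2=|\mathcal I|\,\langle\!\langle o,o\rangle\!\rangle+O(1).\tag{16}$$

Let $\mathcal K$ be the Hilbert space obtained by dividing out null vectors and completing. Translates have the same class, and we write $\psi,j$ for the classes of $\psi_x,j_x$.

The map $\partial o=[H,o]=[\tilde H,o]$ preserves $\mathcal L$ and is symmetric, because $\tilde H$ is Hermitian. Since $\partial\psi=0$ in $\mathcal K$, we have $\psi\perp\partial\mathcal L$. From (15),

$$\langle\!\langle\psi,\psi\rangle\!\rangle=\tfrac12,\qquad\langle\!\langle\psi,j\rangle\!\rangle=\tfrac\theta2.\tag{17}$$

**Lemma B.1.** *The vector $j-\theta\psi$ lies in the closure of $\partial\mathcal L$.*

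*Proof.* If $\ell=2$, then (15) reads $j_x=q(\psi_x+\psi_{x+1})$, so $j=\theta\psi$. Suppose $\ell>2$. Put $\varphi(y)=\max(1-|y|/n,0)$ and

$$o^{(n)}=\sum_{y,z}\varphi(y)\varphi(z)\,\psi_y\psi_0\psi_z^*\in\mathcal L.$$

Use $[\tilde H,\psi_z^*]=-[\tilde H,\psi_z]^*$, sum by parts, and translate the terms containing the middle factor $j_{-1}$. The class of $\partial o^{(n)}$ is then represented by

$$\begin{aligned}\sum_{y,z}\Big(&\big(\varphi(y+1)-\varphi(y)\big)\varphi(z)\,j_y\psi_0\psi_z^*-\varphi(y)\big(\varphi(z+1)-\varphi(z)\big)\,\psi_y\psi_0j_z^*\\&+\big(\varphi(y-1)\varphi(z-1)-\varphi(y)\varphi(z)\big)\,\psi_yj_0\psi_z^*\Big).\end{aligned}\tag{18}$$

There are $O(n^2)$ terms, each with coefficient $O(1/n)$.

Assign the interval $\{x,x+1\}$ to a factor at position $x$, and merge overlapping intervals into *clusters*. Factors in different clusters commute up to $q^{\pm2}$. The *charge* of a cluster is its number of unstarred factors minus its number of starred factors.

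A neutral cluster consists of two factors. Their strings cancel, so their product $m$ acts on that cluster alone. In such a term, split $m=\tau(m)+m_0$. Call the parts containing $\tau(m)$ *contractions*, and let $\omega_n$ be the sum of everything else.

*The remainder tends weakly to zero.* Let $t,t'$ be translates of terms of $\omega_n$. We claim that $\tau(t^*t')=0$ unless each cluster of either term meets a cluster of the other.

If a charged cluster is not met, then $t^*t'$ changes its magnetisation. Suppose instead that all charged clusters are met, but a neutral cluster of $t$ is not. The charged clusters of $t'$ must then all meet the one other cluster of $t$, so they lie on the same side of the neutral cluster as it does. The total charges agree, so the strings cancel on the neutral cluster. There $t^*t'$ acts by the traceless operator $m_0^*$. This proves the claim.

Each term of $\omega_n$ therefore has nonzero inner product in $\mathcal K$ with only $O(1)$ others. Hence $\omega_n$ is bounded. The same argument applies when $t'$ is a fixed $o\in\mathcal L$, regarded as a single cluster, and gives $\langle\!\langle o,\omega_n\rangle\!\rangle=O(1/n)$. Thus $\omega_n\to0$ weakly.

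*The contractions.* Each is a multiple of $\psi$ or $j$. Since $\tau(\psi_y\psi_z^*)=\frac12\delta_{yz}$, the coefficient of $j$ is

$$\frac12\sum_{|y|\ge2}\big(\varphi(y+1)-\varphi(y)\big)+\frac12\sum_{|y|\ge2}\big(\varphi(y-1)^2-\varphi(y)^2\big)q^{-2\operatorname{sgn}y}.$$

The phase comes from moving $\psi_y$ past $j_0$. The sums telescope, and the limit is $\frac12(q^{-2}-q^2)\neq0$.

It follows that any vector orthogonal to $\psi$ and to $\partial\mathcal L$ is orthogonal to $j$. So $j\in\mathbb C\psi\oplus\overline{\partial\mathcal L}$, and (17) determines the component along $\psi$. ∎

### B.2 Proof of Lemma 6.1

Choose $o\in\mathcal L$ such that $j-\theta\psi-\partial o$ has norm less than $\varepsilon/4$. Put

$$Y_0=\sum_{x=1}^N(x-1)\psi_x-\sum_xo_x,$$

where the second sum is over the translates supported in $[3,N-2]$. By (16), for large $N$,

$$[\tilde H,Y_0]=(N-1)(a^{-1}-q)\psi_N+\theta F+R_0,\qquad\|R_0\|_2\le\tfrac\varepsilon2\sqrt N.$$

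Let a bar denote entrywise complex conjugation. We have
$$q^\xi(a^{-1}-q)\psi_N=\frac{\sigma_N^-q^D}{[\xi-1]},\qquad \theta Z=q^\xi F-q^{-\xi}\bar F.$$
Since $\tilde H$ is real and $\bar\theta=-\theta$, the operator $Y=q^\xi Y_0+q^{-\xi}\bar Y_0$ has the required properties. ∎

## Appendix C. Proof of Lemma 6.2

Put $\Lambda(A)=\tau\log(1+A^*A)$. The determinant of $1+A^*A$ is the sum of the squared moduli of all minors of $A$. Hence $\Lambda(A(w))$ is subharmonic for every matrix polynomial $A(w)$. The maximum principle gives the following rule.

$(*)$ *If $A(w)$ is unitarily equivalent to $A(1)$ for all $|w|=1$, then $\Lambda(A(w))\le\Lambda(A(1))$ for $|w|\le1$.*

Fix $\varepsilon_1>0$. We first prove that, for large $N$ and all $t\ge1$,

$$\Lambda(tF/\sqrt N)\ge(1-1/\ell-\varepsilon_1)\log t^2-O(1),\tag{19}$$

with a constant independent of $t$ and $N$.

Cut the chain into $m$ consecutive blocks of length at least $N/(2m)$. Then $F=\sum_bq^{D_{<b}}F_b$, where $F_b$ is the generator for block $b$ and $D_{<b}$ is the weight of the preceding blocks.

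Write $F_b=F_b^0+F_b^1$ according to the parity of the number $\mathcal N_b$ of down spins in the block before lowering. Conjugation by $w^{\lfloor\mathcal N_b/2\rfloor}$ fixes $F_b^0$ and multiplies $F_b^1$ by $w$. By $(*)$, deleting every $F_b^1$ does not increase $\Lambda$.

Take singular value decompositions between the paired weight spaces. Each block becomes an orthogonal sum of singlets, annihilated by $F_b^0$, and doublets on which $F_b^0=s\sigma^-$. For a block of length $n\ge2$, we have $\|F_b^0\|_2^2=n/4$, while $\|F_b^0\|_4^4=O(n^2)$ by (11). By the Paley–Zygmund inequality, a fixed positive fraction of the block lies in doublets with $s^2\ge n/8\ge N/(16m)$. Call these doublets *good*.

Now decompose $\mathfrak H$ into tensor products with one singlet or doublet from each block. On each product, $(*)$ allows us to reduce the good amplitudes to $\sqrt{N/(16m)}$ and the others to zero. Constant phases can be removed by diagonal unitaries. What remains is a sum of copies of $\sqrt{N/(16m)}$ times the generator $F$ for a chain of $m'$ sites, where $m'$ is the number of good doublets.

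Under $\tau$, the number $m'$ is a sum of $m$ independent Bernoulli variables with means bounded below. By Theorem 2.1(d), the normalised rank of $F$ on $m'$ sites tends to $1-1/\ell$. Fix $m$ so large that the average of this rank is at least $1-1/\ell-\varepsilon_1$. Only the finitely many lengths $m'\le m$ occur, so their nonzero singular values are bounded below. This proves (19).

Next apply subharmonicity to $F-w\bar F$. Since $\theta Z=q^\xi(F-q^{-2\xi}\bar F)$, the mean value inequality gives an admissible $\xi$ with

$$\Lambda(t\theta Z/\sqrt N)\ge\Lambda(tF/\sqrt N).$$

Let $p$ be the fraction of singular values of $\theta Z/\sqrt N$ that exceed $1/t$. By (11), uniformly in $\xi$,

$$\Lambda(t\theta Z/\sqrt N)\le p\log t^2+\log2+\|\theta Z\|_2^2/N=p\log t^2+O(1).$$

For a sufficiently large fixed $t$, comparison with (19) gives $p\ge1-1/\ell-2\varepsilon_1$. Thus, for some $\delta_1\in(0,1)$ independent of $N$, we have $\|Zv\|\ge\delta_1\sqrt N\|v\|$ on a subspace of codimension at most $(1/\ell+2\varepsilon_1)2^N$.

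Require $v,Zv,\dots,Z^{k-1}v$ all to lie in this subspace. It follows that at least $(1-k/\ell-2k\varepsilon_1)2^N$ eigenvalues of $Z^{*k}Z^k$ are at least $\delta_1^{2k}N^k$.

On the other hand, $Z^\ell=0$ by (4), so $\operatorname{rank}Z^k\le(1-k/\ell)2^N$. At most $2k\varepsilon_12^N$ eigenvalues can therefore lie in $(0,\delta_1^{2k}N^k)$. Take $\varepsilon_1=\varepsilon/(2\ell)$ and $\delta=\delta_1^{2\ell}$. ∎

## References

1. F. G. Scholtz, H. B. Geyer and F. J. W. Hahne, Ann. Phys. 213 (1992) 74.
2. F. C. Alcaraz, M. N. Barber, M. T. Batchelor, R. J. Baxter and G. R. W. Quispel, J. Phys. A 20 (1987) 6397.
3. V. Pasquier and H. Saleur, Nucl. Phys. B 330 (1990) 523.
4. C. Korff and R. Weston, *PT symmetry on the lattice: the quantum group invariant XXZ spin-chain*, arXiv:math-ph/0703085.
5. C. Korff, *PT symmetry of the non-Hermitian XX spin-chain*, arXiv:0803.4500.
6. A. Morin-Duchesne, J. Rasmussen, P. Ruelle and Y. Saint-Aubin, *On the reality of spectra of $U_q(sl_2)$-invariant XXZ Hamiltonians*, arXiv:1502.01859.
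7. A. Morin-Duchesne and Y. Saint-Aubin, *The Jordan structure of two dimensional loop models*, arXiv:1101.2885.
8. J. Dubail, J. L. Jacobsen and H. Saleur, *Conformal field theory at central charge $c=0$*, arXiv:1001.1151.
9. A. M. Gainutdinov, W. Hao, R. I. Nepomechie and A. J. Sommese, *Counting solutions of the Bethe equations of the quantum group invariant open XXZ chain at roots of unity*, arXiv:1505.02104.
10. A. M. Gainutdinov and R. I. Nepomechie, *Algebraic Bethe ansatz for the quantum group invariant open XXZ chain at roots of unity*, arXiv:1603.09249.
11. D. Ridout and Y. Saint-Aubin, *Standard modules, induction and the structure of the Temperley–Lieb algebra*, Adv. Theor. Math. Phys. 18 (2014) 957.
12. G. Provencher and Y. Saint-Aubin, *The idempotents of the $TL_n$-module $\otimes^n\mathbb C^2$ in terms of elements of $U_qsl_2$*, arXiv:1303.4102.
13. P. P. Martin, Int. J. Mod. Phys. A 7, Suppl. 1B (1992) 645.
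14. F. M. Goodman and H. Wenzl, *The Temperley–Lieb algebra at roots of unity*, Pacific J. Math. 161 (1993) 307.
15. V. Chari and A. Pressley, *A Guide to Quantum Groups*, Cambridge University Press, 1994.
16. A. Nichols, V. Rittenberg and J. de Gier, *One-boundary Temperley–Lieb algebras in the XXZ and loop models*, arXiv:cond-mat/0411512.
17. P. Baseilhac and S. Belliard, *The half-infinite XXZ chain in Onsager's approach*, Nucl. Phys. B 873 (2013) 550.
18. W. G. Chambers, Phys. Rev. 140 (1965) A135.
19. T. Prosen, arXiv:1103.1350; B. Doyon, Commun. Math. Phys. 351 (2017) 155.
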